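\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title{Products of matrices with restricted entries in $SL_2(\F_p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $A\subset \F_p$, let $R(A)$ consist of the matrices in $SL_2(\F_p)$ whose first row and first column have entries in $A$. We show that, up to logarithmic factors, $R(A)\cdot R(A)$ has at least $\min\{|A|^{24/5},p|A|^3,p^3\}$ elements. The exponent $24/5$ improves the exponent $43/12$ of Koh, Pham, Shen and Vinh, and no exponent above $5$ is possible. We also show that $R(A)\cdot R(A)$ fills a positive proportion of the group once $|A|\ge p^{2/3}$, which lowers the threshold $p^{5/6}$ of Chapman and Iosevich.
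\end{abstract}

\section{Introduction}
For a prime $p$ and a set $A\subset\F_p$, put
\[R(A):=\left\{\begin{pmatrix}a_{11}&a_{12}\\ a_{21}&a_{22}\end{pmatrix}\in SL_2(\F_p)\colon a_{11},a_{12},a_{21}\in A\right\}.\]
We write $U\ll V$ or $V\gg U$ when $U\le CV$, and $U\lesssim V$ or $V\gtrsim U$ when $U\ll(\log |A|)^CV$. Here $C$ is an absolute constant.

Chapman and Iosevich \cite{CI} showed that $|R(A)\cdot R(A)|\gg p^3$ whenever $|A|\gg p^{5/6}$. The recent work of Aksoy and Chapman \cite{AC} gives explicit constants with the same exponent $5/6$. For smaller sets, Koh, Pham, Shen and Vinh \cite{KPSV} obtained, for a small constant $c>0$,
\begin{equation}\label{old}
|R(A)\cdot R(A)|\gg |A|^{\frac72+\frac1{12}}\qquad\text{if } |A|\le cp^{12/19}.
\end{equation}
They also observed that $|R(A)\cdot R(A)|\gg |A|^2|AA+AA|$. In 2026, Lewko \cite{Le} and, independently, Miao and Xie \cite{MX} established the Szemer\'edi--Trotter theorem over $\F_p$. From it, Zhi \cite{Zhi} deduced that $|AA+AA|\gtrsim |A|^{214/135}$ for $|A|\le p^{1/2}$. In that range this raises the exponent in \eqref{old} from $3.583\ldots$ to $3.585\ldots$, which is the best value we are aware of. No estimate for $AA+AA$ can take this argument beyond the exponent $4$, since $|AA+AA|\ll|A|^2$ for a geometric progression. Our main theorem reaches $4.8$.

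\begin{theorem}\label{thm1}
Every $A\subset\F_p$ with $|A|\ge2$ satisfies
\[|R(A)\cdot R(A)|\gtrsim \min\left\{|A|^{\frac{24}{5}},\ p|A|^3,\ p^3\right\}.\]
In particular, $|R(A)\cdot R(A)|\gtrsim|A|^{24/5}$ when $|A|\le p^{5/9}$.
\end{theorem}

Up to logarithms, this gains at least a factor $|A|$ over \eqref{old} in the whole range of that estimate. At the upper end the logarithms can be removed.

\begin{theorem}\label{thm2}
Every $A\subset\F_p$ with $|A|\ge2$ satisfies $|R(A)\cdot R(A)|\gg\min\{|A|^{9/2},p^3\}$. In particular, if $|A|\ge p^{2/3}$, then
\[|R(A)\cdot R(A)|\gg p^3.\]
\end{theorem}

To see how far these results could be improved, consider the identity
\begin{equation}\label{prod}
\begin{pmatrix}a&c\\ f&\frac{1+cf}{a}\end{pmatrix}
\begin{pmatrix}b&e\\ d&\frac{1+de}{b}\end{pmatrix}
=\begin{pmatrix}t&\frac{et+c}{b}\\[2pt] \frac{ft+d}{a}& ef+\frac{(1+cf)(1+de)}{ab}\end{pmatrix},\qquad t=ab+cd.
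\end{equation}
The product depends only on $ab$, $c/b$, $d/a$, $e/b$ and $f/a$. Hence a geometric progression satisfies $|R(A)\cdot R(A)|\le 32|A|^5$. So the exponent $24/5$ cannot be raised above $5$, and the exponent $2/3$ cannot be lowered below $3/5$.

It is natural to expect that $|R(A)\cdot R(A)|\gtrsim\min\{|A|^5,p^3\}$ for all $A$. We do not prove this. For small sets, however, the next theorem leaves open only the case of large multiplicative energy. Let $r_{A-A}(x)$ and $r_{A/A}(x)$ count the pairs $(a,a')\in A^2$ with $a-a'=x$ and with $a/a'=x$, respectively, and set
\[E_s^+(A):=\sum_x r_{A-A}(x)^s,\qquad E_s^\times(A):=\sum_x r_{A/A}(x)^s.\]

\begin{theorem}\label{thm3}
If $A\subset\F_p^*$ and $2\le|A|\le p^{1/2}$, then
\[|R(A)\cdot R(A)|\gg\frac{|A|^{23/3}}{E_2^\times(A)\log|A|}.\]
In particular, $|R(A)\cdot R(A)|\gtrsim|A|^5$ when $E_2^\times(A)\le|A|^{8/3}$.
\end{theorem}

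As in \cite{CI,KPSV}, we count coincidences between the products \eqref{prod}. The new step is a double use of the Szemer\'edi--Trotter theorem. The first application limits the number of rich lines in $A\times A$. In the second, the intercepts of these lines serve as coordinates of points. The resulting bound involves the typical number of representations of an element of $bA+cA$. We estimate this number by the third-energy method of Schoen and Shkredov \cite{SS}, after passing to a subset in the manner of Shakan \cite{Sh}. Lewko's theorem is the only result that we use without proof.

Section 2 contains the proof of Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} are deduced from the same estimates in Section 3.

\section{Proof of Theorem \ref{thm1}}
The set $R(A)$ increases with $A$, and all three theorems are trivial for sets of bounded size. After passing to a subset, we may therefore assume from now on that
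\[0\notin A,\qquad 8\le N:=|A|\le p^{2/3}.\]
We begin with the incidence bound and some of its consequences.

\begin{lemma}[\cite{Le}, Theorem 1]\label{ST}
The number of incidences between $m$ points and $n$ lines in $\F_p^2$ is at most
\[3(mn)^{2/3}+m+n+\frac{mn}{p}.\]
\end{lemma}

To remove the terms $m$ and $n$, we will compare them with a trivial bound through the inequality
\begin{equation}\label{mean}
\min\{U,V\}\le U^{2/3}V^{1/3}.
\end{equation}

\begin{lemma}\label{dilates}
For $B\subset\F_p$ and $X,\Xi\subset\F_p^*$, we have
\[\sum_{x\in X}\sum_{\xi\in\Xi}r_{B-B}(\xi x)\ll\left(|B|^2|X||\Xi|\right)^{2/3}+\frac{|B|^2|X||\Xi|}{p}.\]
\end{lemma}
\begin{proof}
The sum counts incidences between $X\times B$ and the lines $y=\xi x+b$ with $(\xi,b)\in\Xi\times B$. Lemma \ref{ST} gives the stated bound with two extra terms, $|X||B|$ and $|\Xi||B|$. The sum is also at most $|\Xi||B|^2$ and at most $|X||B|^2$, so \eqref{mean} absorbs both of them.
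\end{proof}

\begin{lemma}\label{levels}
Let $\tau,\eta>0$, and let $\phi\colon\F_p^*\to[0,\infty)$ satisfy
\[\sum_{x\in X}\phi(x)\ll\tau|X|^{2/3}+\eta|X|\qquad\text{for all } X\subset\F_p^*.\]
Then, for a suitable constant $C\ge1$:
\begin{enumerate}
\item[(i)] $|\{x\colon\phi(x)\ge k\}|\ll\tau^3/k^3$ for $k\ge C\eta$;
\item[(ii)] $\sum\phi^s\ll\eta^{s-1}\sum\phi+\tau^3\eta^{s-3}$ for $s\in\{2,5/2\}$;
\item[(iii)] $\sum\phi^3\ll\eta^2\sum\phi+\tau^3\log N$, provided that $\eta\ge1$ and $\phi\le N$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take $X=\{\phi\ge k\}$. For (ii) and (iii), estimate the values below $C\eta$ trivially, and sum (i) over dyadic $k\ge C\eta$.
\end{proof}

For $\lambda\in\F_p^*$ and $u\in\F_p$, let $\rho(\lambda,u)$ be the number of points of $A\times A$ on the line $y=\lambda x+u$. Put
\[K:=2\left(1+\frac{N^2}{p}\right),\qquad M:=\frac{16E_2^\times(A)}{N^2},\qquad \Delta:=\frac{N^4}{E_3^\times(A)}.\]
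Then $K\ll N^{1/2}$, $16\le M\le16N$ and $1\le\Delta\le N$. At most $N^2/16$ pairs $(b,c)\in A^2$ have $r_{A/A}(c/b)>M$.

\begin{lemma}\label{rich}
For $k\ge K$, the number $n$ of pairs $(\lambda,u)$ with $\rho(\lambda,u)\ge k$ satisfies $n\ll N^4/k^3$.
\end{lemma}
\begin{proof}
We may suppose that $k\le N$. Lemma \ref{ST} and the choice of $K$ give $kn/2\le3(N^2n)^{2/3}+N^2$. Hence $n\ll N^4/k^3+N^2/k\ll N^4/k^3$.
\end{proof}

For $b,c\in A$ and $t\in\F_p$, define
\[w(b,c,t):=|\{(a,d)\in A^2\colon ab+cd=t\}|=\rho(-b/c,t/c).\]
Let $W$ be the least integer such that at most $N^4/4$ quadruples $(a,b,c,d)\in A^4$ have $w(b,c,ab+cd)>W$. Then $1\le W\le N$, and minimality gives
\begin{equation}\label{popular}
|\{(a,b,c,d)\in A^4\colon w(b,c,ab+cd)\ge W\}|>N^4/4.
\end{equation}

\begin{lemma}\label{easyW}
We have $W\ll K+M^{1/2}\ll N^{1/2}$.
\end{lemma}
\begin{proof}
Suppose that $W\ge K$. At least $3N^4/16$ of the quadruples in \eqref{popular} have $r_{A/A}(c/b)\le M$. Each of them is specified by a line with at least $W$ points of $A\times A$, a point $(a,d)$ on that line, and one of at most $M$ pairs $(b,c)$ for which $-b/c$ is its slope. By Lemma \ref{rich} and dyadic summation, the line and the point can be chosen in $\ll N^4/W^2$ ways. Thus $N^4\ll MN^4/W^2$.
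\end{proof}

The next lemma is a variant of Shakan's decomposition \cite{Sh}. Its proof uses a regularisation of the kind found in \cite{RS,Xue}. A closely related weighted argument appears in \cite{Zhi}.

\begin{lemma}\label{subset}
There is a set $A'\subset A$ with $|A'|\gg N/\log N$ and $E_3^+(A')E_3^\times(A')\lesssim N^7$.
\end{lemma}
\begin{proof}
For $B\subset A$ and $b\in B$, let $\sigma_B(b)=\sum_{a\in B}r_{B/B}(b/a)^2$, so that $\sum_{b\in B}\sigma_B(b)=E_3^\times(B)$. Let $B^*$ be the set of $b\in B$ with $\sigma_B(b)\ge E_3^\times(B)/(2N)$. Then
\[E_3^\times(B\setminus B^*)\le\sum_{b\in B\setminus B^*}\sigma_B(b)\le \tfrac12E_3^\times(B).\]
Put $J=\lceil\log_2N\rceil+4$. Starting from $B=A$, replace $B$ by $B\setminus B^*$ as long as $|B^*|<N/(2J)$. After $J$ replacements we would have $|B|\ge N/2$ and $E_3^\times(B)\le N^3/16<|B|^3$, which is impossible. So the process stops at a set $B$ with $|B|\ge N/2$ and $|B^*|\ge N/(2J)$. Take $A'=B^*$, and write $E_3^\times(B)=N^4/D$, where $1\le D\le8N$.

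For $X\subset\F_p^*$, the definition of $B^*$ yields
\[\frac{N^3}{2D}\sum_{x\in X}r_{A'-A'}(x)\le\sum_\lambda r_{B/B}(\lambda)^2\,|\{(a,b')\in B\times A'\colon\lambda a-b'\in X\}|.\]
For dyadic $j\le N$, let $\Lambda_j=\{\lambda\colon j\le r_{B/B}(\lambda)<2j\}$. Apply Lemma \ref{ST} to the points $B\times X$ and the lines $y=\lambda x-b'$ with $(\lambda,b')\in\Lambda_j\times A'$. It shows that the right side is
\[\ll\sum_jj^2\left((N^2|X||\Lambda_j|)^{2/3}+N|X|+N|\Lambda_j|+\frac{N^2|X||\Lambda_j|}{p}\right).\]
By H\"older's inequality, $\sum_jj^2|\Lambda_j|^{2/3}\ll(N^4/D)^{2/3}(\log N)^{1/3}$ and $\sum_jj^2|\Lambda_j|\le E_2^\times(B)\le N^3D^{-1/2}$. Also $\sum_jj^2\ll N^2$. Therefore
\[\sum_{x\in X}r_{A'-A'}(x)\ll N(D\log N)^{1/3}|X|^{2/3}+D|X|+ND^{1/2}+\frac{N^2D^{1/2}}{p}|X|.\]
The third term is absorbed into the first by \eqref{mean} and the trivial bound $N|X|$. The second and fourth terms are $\ll(DN)^{1/2}|X|$. Lemma \ref{levels}(iii), together with $r_{A'-A'}(0)\le N$, now gives $E_3^+(A')\lesssim DN^3$. Since $E_3^\times(A')\le N^4/D$, the lemma follows.
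\end{proof}

The two main estimates are as follows. Their proofs occupy Sections \ref{sec:energy} and \ref{sec:W}.

\begin{theorem}\label{energy}
We have
\begin{align*}
\frac{N^{12}}{|R(A)\cdot R(A)|}\ll{}& MN^{\frac{37}{6}}\log N+K^2WN^6\\
&+\Delta^{-\frac13}W^{\frac43}N^{\frac{20}{3}}\log N+WN^8p^{-\frac23}\min\left\{1,\ \Delta^{-\frac13}\log N\right\}.
\end{align*}
\end{theorem}

\begin{theorem}\label{hardW}
We have
\[W\lesssim E_3^+(A)^{\frac3{10}}E_2^\times(A)^{\frac1{10}}N^{-\frac45}+E_3^+(A)^{\frac29}\left(N/p\right)^{\frac13}.\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm1}]
Replace $A$ by the subset from Lemma \ref{subset}. This costs only a power of $\log N$, and all the parameters now refer to the new set. We then have $E_3^+(A)\lesssim\Delta N^3$, while the Cauchy--Schwarz inequality gives $E_2^\times(A)\le N^3\Delta^{-1/2}$. With $q=\min\{p,N^{9/5}\}$, Theorem \ref{hardW} shows that
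\[W\lesssim\Delta^{1/4}N^{2/5}+\Delta^{2/9}Np^{-1/3}\ll\Delta^{1/4}Nq^{-1/3}.\]
We also have $M\ll N$, $W\ll N^{1/2}$ and $p\ge N^{3/2}$. Up to logarithmic factors, the four terms in Theorem \ref{energy} are therefore at most
\[N^{43/6},\qquad N^{13/2}+\frac{N^9}{p},\qquad N^8q^{-4/9},\qquad\frac{N^9}{q}.\]
Since $q\le p$ and $q\le N^{9/5}$, each of these is $\ll N^9/q$. Hence
\[|R(A)\cdot R(A)|\gtrsim qN^3=\min\{N^{24/5},pN^3\}.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{energy}}\label{sec:energy}
Call a quadruple $(a,b,c,d)\in A^4$ \emph{good} if $t=ab+cd$ is non-zero and
\[w(b,c,t)\le W,\quad w(a,d,t)\le W,\quad r_{A/A}(c/b)\le M,\quad r_{A/A}(d/a)\le M.\]
The involution $(a,b,c,d)\mapsto(b,a,d,c)$ preserves $t$ and permutes these conditions. So the number of good quadruples is at least
\[N^4-N^3-2\cdot\frac{N^4}{4}-2\cdot\frac{N^4}{16}\ge\frac{N^4}{4}.\]
Call $(a,b,c,d,e,f)\in A^6$ good if $(a,b,c,d)$ is good. Let $T$ be the number of ordered pairs of good sextuples with the same product \eqref{prod}. The Cauchy--Schwarz inequality gives $|R(A)\cdot R(A)|\gg N^{12}/T$, so it suffices to bound $T$.

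A matrix in $SL_2(\F_p)$ with non-zero upper left entry is determined by its first row and column. Hence two good sextuples have the same product exactly when they have the same $t$ and
\[e'=\lambda e+u,\qquad f'=\mu f+v,\]
where
\[\lambda=\frac{b'}{b},\quad u=\frac{\lambda c-c'}{t},\qquad\mu=\frac{a'}{a},\quad v=\frac{\mu d-d'}{t}.\]
Thus $T=\sum\rho(\lambda,u)\rho(\mu,v)$, summed over pairs of good quadruples with the same $t$. The involution exchanges $(\lambda,u)$ and $(\mu,v)$. Applying $2UV\le U^2+V^2$ to the terms with $uv\ne0$, we get
\[T\le2T_0+T_1,\qquad T_0:=\sum_{u=0}\rho(\lambda,u)\rho(\mu,v),\qquad T_1:=\sum_{u\ne0}\rho(\lambda,u)^2,\]
where both sums still run over such pairs of quadruples.

{\bf Case 1: $u=0$.}
The quantity $T_0$ counts the pairs of good sextuples with the same product for which $(b',c',e')$ is proportional to $(b,c,e)$. Let $\nu(Z;b,c,e)$ be the number of good sextuples with product $Z$ and the given values of $b,c,e$. If $r_{A/A}(c/b)\le M$, then at most $M$ triples in $A^3$ are proportional to $(b,c,e)$. The Cauchy--Schwarz inequality on each proportionality class gives
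\[T_0\le M\sum_{Z,b,c,e}\nu(Z;b,c,e)^2.\]
The last sum counts the pairs with $(b',c',e')=(b,c,e)$. If $a'=a$, then $d'=d$ and $f'=f$, so these pairs number at most $N^6$. If $a'\ne a$, then
\[d'-d=b\cdot\frac{a-a'}{c},\qquad v=\frac{(\mu-1)(d+ab/c)}{t}=\frac{\mu-1}{c}.\]
For $y\in\F_p^*$, put $Q(y)=\sum_{b\in A}r_{A-A}(by)$. Choosing first $e$, then $(a,a',c)$, then $(b,d,d')$ and finally $(f,f')$, we obtain
\[T_0\le M(N^6+NH),\qquad H:=\sum_{\substack{a,a',c\in A\\ a\ne a'}}Q\left(\frac{a-a'}{c}\right)\rho\left(\mu,\frac{\mu-1}{c}\right).\]
By Lemma \ref{dilates}, the function $Q$ satisfies the hypothesis of Lemma \ref{levels} with $\tau=N^2$ and $\eta=N^{3/2}$. Since $\sum Q\le N^3$, it follows that
\[\sum Q^2\ll N^{9/2},\qquad\sum Q^{5/2}\ll N^{21/4}.\]
Each $y\ne0$ equals $(a-a')/c$ for exactly $Q(y)$ triples. Each pair $(\mu,(\mu-1)/c)$ arises from at most $N$ triples, because $\mu\ne1$. We separate the terms with $\rho<K$, and apply H\"older's inequality and Lemma \ref{rich} to the others:
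\[H\le K\sum Q^2+\left(\sum Q^{5/2}\right)^{2/3}\Bigg(N\sum_{(\lambda,u)\colon\rho(\lambda,u)\ge K}\rho(\lambda,u)^3\Bigg)^{1/3}\ll N^5+N^{7/2}(N^5\log N)^{1/3}.\]
Consequently $T_0\ll MN^{37/6}\log N$, which is the first term of the theorem.

{\bf Case 2: $u\ne0$.}
Let $\omega(b,c,t)=w(b,c,t)$ if $w(b,c,t)\le W$, and let $\omega(b,c,t)=0$ otherwise. Summing over $a,d,a',d'$ gives
\[T_1\le\sum\omega(b,c,t)\,\omega(b',c',t)\,\rho(\lambda,u)^2\le\sum\omega(b',c',t)^2\rho(\lambda,u)^2.\]
Both sums run over $b,c,b',c'\in A$ and $t\ne0$ with $u\ne0$. The second inequality follows from $2UV\le U^2+V^2$. Indeed, exchanging $(b,c)$ and $(b',c')$ replaces the map $x\mapsto\lambda x+u$ by its inverse, and so does not change $\rho$.

For fixed $b'$ we have $\sum_{c',t}\omega(b',c',t)\le N^3$. Hence, for fixed $b$ and $b'$,
\begin{equation}\label{trivial}
\sum_{c,c',t}\omega(b',c',t)^2\le WN^4.
\end{equation}
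Let $U_\lambda(k)=\{u\ne0\colon\rho(\lambda,u)\ge k\}$. Denote by $S_{b,b'}(k)$ the part of the sum \eqref{trivial} in which $t\ne0$ and $(\lambda c-c')/t\in U_\lambda(k)$. Then
\begin{equation}\label{T1}
T_1\ll K^2WN^6+\sum_kk^2\sum_{b,b'\in A}S_{b,b'}(k),
\end{equation}
where $k$ takes the values $K,2K,4K,\ldots$ not exceeding $N$.

Fix $b,b',k$, and write $U=U_\lambda(k)$. For dyadic $j\le W$, consider the lines $y=tx+c'$ with $c'\in A$, $t\ne0$ and $j\le\omega(b',c',t)<2j$. There are at most $N^3/j$ of them. Let $I_j$ be the number of their incidences with the points $U\times\lambda A$. The equation $\lambda c=tu+c'$ shows that $S_{b,b'}(k)\ll\sum_jj^2I_j$. By Lemma \ref{ST},
\[I_j\ll\left(\frac{N^4|U|}{j}\right)^{2/3}+N|U|+\frac{N^3}{j}+\frac{N^4|U|}{jp}.\]
Each of these lines contains at most $N$ of the points, so $I_j\le N^4/j$. Since $0\notin U$, the triple $(u,c,c')$ determines $t$, so $I_j\le N^2|U|$. By \eqref{mean} and $j\le N$, these two bounds absorb the terms $N|U|$ and $N^3/j$, respectively, into the first term. Summing over $j$ and using \eqref{trivial}, we find
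\begin{equation}\label{Sk}
S_{b,b'}(k)\ll W^{4/3}N^{8/3}|U_\lambda(k)|^{2/3}+WN^4\min\left\{1,\frac{|U_\lambda(k)|}{p}\right\}.
\end{equation}

Lemma \ref{rich} gives $\sum_\lambda|U_\lambda(k)|\ll N^4/k^3$. By H\"older's inequality,
\begin{equation}\label{holder}
\sum_{b,b'}|U_{b'/b}(k)|^{2/3}=\sum_\lambda r_{A/A}(\lambda)|U_\lambda(k)|^{2/3}\ll E_3^\times(A)^{1/3}\frac{N^{8/3}}{k^2}=\frac{N^4}{\Delta^{1/3}k^2}.
\end{equation}
So the first term of \eqref{Sk} contributes $\ll\Delta^{-1/3}W^{4/3}N^{20/3}\log N$ to \eqref{T1}.

We bound the contribution of the second term in two ways. The inequality $\min\{1,z\}\le z^{2/3}$ and \eqref{holder} show that it is $\ll\Delta^{-1/3}WN^8p^{-2/3}\log N$. Alternatively, $\sum_{b,b'}|U_{b'/b}(k)|\ll N^5/k^3$, so it is
\[\ll WN^6\sum_kk^2\min\left\{1,\frac{N^3}{k^3p}\right\}\ll WN^8p^{-2/3}.\]
In the last step we summed the two geometric series that meet at $k=Np^{-1/3}$. This accounts for all the terms of Theorem \ref{energy}. \qed

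\subsection{Proof of Theorem \ref{hardW}}\label{sec:W}
When $A$ is a small multiplicative subgroup, Theorem \ref{hardW} corresponds to the known bound $|A+A|\gtrsim|A|^{8/5}$. See \cite{Hart}, and \cite{MRSS,OSS} for sets with few products. Like those works, we rely on the method of \cite{SS}, which writes a difference of two elements of $A$ as a difference of two popular sums. Here we average over a set of dilations, and we need no assumption on $|AA|$.

For $\xi\in\F_p^*$, let $P_\xi$ be the set of elements with at least $W$ representations as $a+\xi d$ with $a,d\in A$. Then $|P_\xi|\le N^2/W$. Define
\[G_\xi=\{(a,d)\in A^2\colon a+\xi d\in P_\xi\},\qquad\Xi=\{\xi\in A/A\colon|G_\xi|\ge N^2/8\}.\]
We have $(a,d)\in G_\xi$ if and only if $(d,a)\in G_{1/\xi}$, so $\Xi=\Xi^{-1}$. Inequality \eqref{popular} says that $\sum_\xi r_{A/A}(\xi)|G_\xi|>N^4/4$. It follows that $\sum_{\xi\in\Xi}r_{A/A}(\xi)\ge N^2/8$, and the Cauchy--Schwarz inequality gives
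\begin{equation}\label{Xi}
|\Xi|\gg N^4/E_2^\times(A)\ge N.
\end{equation}
Write $\EE_\xi$ for the average over $\xi\in\Xi$, and put $\overline\phi(x)=\EE_\xi\,\phi(\xi x)$. We abbreviate $r=r_{A-A}$ and $E=E_3^+(A)$, noting that $E\ge N^3$. By Lemma \ref{dilates} and \eqref{Xi}, the function $\overline r$ satisfies the hypothesis of Lemma \ref{levels} with $\tau=N$ and $\eta=N^{1/2}$. Hence
\begin{equation}\label{rbar}
\sum_{x\ne0}\overline r(x)^3\lesssim N^3.
\end{equation}

Choose $(\xi,d)\in\Xi\times A$ uniformly at random, and let $B=\{a\in A\colon(a,d)\in G_\xi\}$. Let $\delta(a)$ be the probability that $a\in B$. Let $g(x)$ be the expectation of $r_{B-B}(x)$, so that $g\le r$. We will estimate
\[\Sigma:=\EE_\xi\sum_{x\ne0}g(x)g(\xi x)\]
from below and from above.

{\bf Step 1: the lower bound.}
Let $B$ and $B'$ be independent copies of the random set, and fix $\xi\in\Xi$. The sum $\sum_{x\in\F_p}g(x)g(\xi x)$ is the expected number of solutions of $a_1+\xi d_1=a_2+\xi d_2$ with $a_i\in B$ and $d_i\in B'$. By the Cauchy--Schwarz inequality, the number of solutions is at least $|G_\xi\cap(B\times B')|^2/|P_\xi|$. Taking expectations, averaging over $\xi$ and using convexity, we get
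\[\Sigma+N^2\ge\frac{W}{N^2}\Bigg(\EE_\xi\sum_{(a,d)\in G_\xi}\delta(a)\delta(d)\Bigg)^2.\]
For a uniformly random $(\xi,a,d)\in\Xi\times A^2$, the event $(a,d)\in G_\xi$ has probability at least $1/8$. Its conditional probability given $a$ is $\delta(a)$. By the symmetry $\xi\mapsto1/\xi$, its conditional probability given $d$ is $\delta(d)$. Thus, with probability at least $1/8-2/32$, the event holds and $\delta(a),\delta(d)\ge1/32$. It follows that $\Sigma+N^2\gg WN^2$. The theorem is trivial for bounded $W$, so we may assume that
\begin{equation}\label{lower}
\Sigma\gg WN^2.
\end{equation}

{\bf Step 2: a pointwise bound for $g$.}
Let $C_\xi(y_1,y_2)$ count the triples $(a_1,a_2,d)\in A^3$ with $a_1+\xi d=y_1$ and $a_2+\xi d=y_2$. Then
\[Ng(x)=\EE_\xi\sum_{\substack{y_1,y_2\in P_\xi\\ y_1-y_2=x}}C_\xi(y_1,y_2).\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{pointwise}
N^2g(x)^2\le\psi(x)h(x),
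\end{equation}
where
\[\psi(x):=\EE_\xi\sum_{y_1-y_2=x}C_\xi(y_1,y_2)^2,\qquad h(x):=\EE_\xi\,r_{P_\xi-P_\xi}(x).\]
The sum $\sum_{y_1,y_2}C_\xi(y_1,y_2)^2$ counts the solutions of $a_1-a_1'=a_2-a_2'=\xi(d'-d)$ in $A$. Using $\Xi=\Xi^{-1}$, H\"older's inequality and \eqref{rbar}, we obtain
\begin{equation}\label{psi}
\sum_x\psi(x)=N^3+\sum_{z\ne0}r(z)^2\,\overline r(z)\lesssim E^{2/3}N.
\end{equation}

{\bf Step 3: the upper bound.}
Apply Lemma \ref{dilates} to each set $P_\xi$ and average. This shows that $\overline h$ satisfies the hypothesis of Lemma \ref{levels} with
\[\tau=\left(\frac{N^2}{W}\right)^{4/3}|\Xi|^{-1/3},\qquad\eta=\frac{N^4}{W^2p}.\]
For $k\ge C\eta$, the set $Y=\{x\ne0\colon\overline h(x)\ge k\}$ therefore has $|Y|\ll\tau^3/k^3$.

Since $\Xi=\Xi^{-1}$, the terms of $\Sigma$ with $x\in Y$ or $\xi x\in Y$ contribute at most
\[2\sum_{x\in Y}r(x)\overline r(x)\lesssim E^{1/3}N|Y|^{1/3}\ll\frac{E^{1/3}N\tau}{k},\]
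by H\"older's inequality and \eqref{rbar}. For the remaining terms, \eqref{pointwise} gives
\[N^2g(x)g(\xi x)\le\sqrt{\psi(x)h(\xi x)\cdot\psi(\xi x)h(x)}\le\tfrac12\big(\psi(x)h(\xi x)+\psi(\xi x)h(x)\big).\]
By the same symmetry and \eqref{psi}, these terms contribute at most
\[\frac1{N^2}\sum_{x\in\F_p^*\setminus Y}\psi(x)\overline h(x)\lesssim\frac{kE^{2/3}}{N}.\]
Choose $k=C\eta+N\tau^{1/2}E^{-1/6}$. Comparison with \eqref{lower} yields
\[WN^2\lesssim(E\tau)^{1/2}+\frac{\eta E^{2/3}}{N}.\]
If the first term is the larger, then \eqref{Xi} gives $W^{10/3}\lesssim E\cdot E_2^\times(A)^{1/3}N^{-8/3}$. If the second is the larger, then $W^3\lesssim E^{2/3}N/p$. Either inequality implies Theorem \ref{hardW}. \qed

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}
We keep the notation and the standing assumptions of Section 2.

\begin{proof}[Proof of Theorem \ref{thm2}]
We have $M\ll N$, $K\ll N^{1/2}$, $\Delta\ge1$ and $p^{2/3}\ge N$. Lemma \ref{easyW} gives $W\ll N^{1/2}$. By Theorem \ref{energy},
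\[\frac{N^{12}}{|R(A)\cdot R(A)|}\ll N^{43/6}\log N+N^{15/2}+N^{22/3}\log N+N^{15/2}\ll N^{15/2}.\]
Thus $|R(A)\cdot R(A)|\gg N^{9/2}$ whenever $N\le p^{2/3}$. For a larger set, we apply this bound to a subset of size $\lfloor p^{2/3}\rfloor$ and obtain $\gg p^3$ products.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Since $N\le p^{1/2}$, we have $K\le4$, and Lemma \ref{easyW} gives $W\ll M^{1/2}$. The inequality $E_3^\times(A)\le NE_2^\times(A)$ implies that $\Delta^{-1}\le M/N$. As $p^{-2/3}\le N^{-4/3}$, the fourth term in Theorem \ref{energy} does not exceed the third. Hence
\[\frac{N^{12}}{|R(A)\cdot R(A)|}\ll MN^{37/6}\log N+M^{1/2}N^6+MN^{19/3}\log N\ll E_2^\times(A)N^{13/3}\log N,\]
which is the required bound.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} E. Aksoy and J. Chapman, \emph{Rapid generation of $SL_2(\mathbb{Z}_n)$}, arXiv:2612.35930.
\bibitem{CI} J. Chapman and A. Iosevich, \emph{On rapid generation of $SL_2(\mathbb{F}_q)$}, Integers \textbf{9} (2009), 47--52.
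\bibitem{Hart} D. Hart, \emph{A note on sumsets of subgroups in $\mathbb{Z}_p^*$}, Acta Arith. \textbf{161} (2013), 387--395.
\bibitem{KPSV} D. Koh, T. Pham, C.-Y. Shen and L. A. Vinh, \emph{Expansion for the product of matrices in groups}, arXiv:1803.03351.
\bibitem{Le} M. Lewko, \emph{A Szemer\'edi--Trotter theorem in arbitrary fields}, arXiv:2609.27023.
\bibitem{MX} C. Miao and R. Xie, \emph{The Szemer\'edi--Trotter estimate in finite field with its applications}, arXiv:2609.35190.
\bibitem{MRSS} B. Murphy, M. Rudnev, I. D. Shkredov and Yu. N. Shteinikov, \emph{On the few products, many sums problem}, arXiv:1712.00410.
\bibitem{OSS} K. I. Olmezov, A. S. Semchankau and I. D. Shkredov, \emph{On popular sums and differences of sets with small products}, arXiv:1911.12005.
\bibitem{RS} M. Rudnev and S. Stevens, \emph{An update on the sum-product problem}, arXiv:2005.11145.
\bibitem{SS} T. Schoen and I. D. Shkredov, \emph{On sumsets of convex sets}, Combin. Probab. Comput. \textbf{20} (2011), 793--798.
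\bibitem{Sh} G. Shakan, \emph{On higher energy decompositions and the sum-product phenomenon}, arXiv:1803.04637.
\bibitem{Xue} B. Xue, \emph{Asymmetric estimates and the sum-product problems}, arXiv:2005.09893.
\bibitem{Zhi} Y. Zhi, \emph{Incidence methods for algebraic expanders over arbitrary fields}, arXiv:2611.24034.
\end{thebibliography}

\end{document}
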